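\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\calM}{\mathcal{M}}

\title{A Short Proof of the Incentive Ratio Lower Bound\\ for Fair Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mechanisms that divide indivisible goods among strategic agents without payments. Tao and Yang proved that, for additive valuations, every $(\frac12+\epsilon)$-EF1 mechanism has an \emph{incentive ratio} of at least $1.5$.

We give a half-page, self-contained proof of this theorem. It uses only the values $0$, $1$, and $2$, and it carries one invariant along a path of profiles, with one deviation per step. The same path also yields their infinite lower bound for cancelable valuations, and it extends their golden-ratio lower bound for subadditive cancelable valuations to $\beta$-EF1 for every constant $\beta>0$.
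\end{abstract}

\section{Introduction}

A standard fairness requirement for indivisible goods is \emph{envy-freeness up to one good (EF1)} \cite{LMMS04,Bud11}: any envy of one agent toward another disappears once a suitable good is removed from the envied bundle. EF1 is easy to achieve when the valuations are known. When the agents report them, however, no deterministic mechanism that allocates all the goods is both EF1 and truthful, even for two additive agents \cite{ABCM17}.

The \emph{incentive ratio} measures how badly truthfulness fails. It is the largest factor by which a lie can multiply an agent's utility. For additive valuations, Round-Robin is EF1 and has incentive ratio $2$ \cite{XL20}. In the other direction, the main theorem of Tao and Yang \cite[Theorem~3.1]{TY23} states that no $(\frac12+\epsilon)$-EF1 mechanism has a ratio below $1.5$. Their other lower bounds for fair mechanisms are derived from this theorem or from its proof.

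Their proof is the simplest one we know of. It first develops approximate versions of the notions of strong desire and control from \cite{ABCM17}. It then analyzes a family of profiles whose values lie on two scales, and each deviation requires its own ratio computation. In this paper, we give a shorter argument.

\subsection{Our Contributions}

Our main contribution is a new proof of the lower bound of $1.5$ at full strength (Theorem~\ref{thm:add}). Two ideas account for the simplification.
\begin{itemize}
\item \emph{Small integers.} An integer utility of at most $2$ cannot increase by a factor smaller than $1.5$. On our profiles, the mechanism must therefore be exactly truthful. This one observation replaces all the ratio computations and parameters.
\item \emph{An adaptive path.} We track only the fact that agent $1$ holds two of four designated goods. At the key step, agent $2$ claims to want just one of these two goods. We do not need to determine the resulting allocation. Agent $1$ must retain that good and \emph{some} other designated good, and we build the next profile around whichever one it is. Fairness is used only at the two ends of the path.
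\end{itemize}

The argument adapts to other settings in a few lines, as Table~\ref{tab} summarizes. In particular, Appendix~\ref{app} shows that the lower bound of $1.5$ for two agents already holds with five goods, the fewest possible. The proof in \cite{TY23} uses seven.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
Valuations & Lower Bound & Fairness in \cite{TY23} & Fairness Here & Theorem\\
\midrule
Additive & $1.5$ & $(\frac12+\epsilon)$-EF1 & $(\frac12+\epsilon)$-EF1 & \ref{thm:add}\\
Additive & $1+\frac1k$ & only $k=2$ & $(\frac1k+\epsilon)$-EF1 & \ref{thm:few}\\
Cancelable & $\infty$ & $\epsilon$-EF1 & $\epsilon$-EF1 & \ref{thm:can}\\
Subadditive Cancelable & $\varphi$ & $(\varphi-1)$-EF1 & $\beta$-EF1 & \ref{thm:sub}\\
\bottomrule
\end{tabular}
\caption{Lower bounds on the incentive ratio. Here $\varphi=(1+\sqrt5)/2$, $k\ge2$ is an integer, $\beta>0$ is any constant, and $\epsilon>0$ may depend on the numbers of agents and goods.}
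\label{tab}
\end{table}

\subsection{Related Work}

Amanatidis, Birmpas, Christodoulou, and Markakis \cite{ABCM17} characterize the truthful mechanisms for two additive agents and deduce that none is EF1 with five or more goods. Their first step is that each good is controlled by one of the agents. Our notion of owning a good is a special case of this idea, and we prove the little that we need about it. From \cite{TY23} we take the pigeonhole step on seven goods, the uniform starting profile, and the use of a valuation that favors one of two goods followed by one that favors the other. We use no result of either paper as a black box.

Related impossibilities are known under neutrality, both for non-bossy mechanisms \cite{BM24} and for ordinal rules with two agents \cite{CY26}. On the positive side, truthfulness and EF1 are compatible for binary valuations \cite{HPPS20,BEF21}, and for two agents if truthfulness is required only in expectation \cite{BT24}.

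\section{Preliminaries}

There are $n$ agents and a set $G$ of $m$ goods. Agent $i$ has a monotone valuation $v_i:2^G\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. A valuation $v$ is
\begin{itemize}
\item \emph{additive}, if $v(T)=\sum_{g\in T}v(\{g\})$ for all $T$;
\item \emph{subadditive}, if $v(T\cup T')\le v(T)+v(T')$ for all $T,T'$;
\item \emph{cancelable}, if $v(T\cup\{g\})>v(T'\cup\{g\})$ implies $v(T)>v(T')$ whenever $g\notin T\cup T'$.
\end{itemize}
For $S\subseteq G$, let $e_S$ be the additive valuation $e_S(T)=|S\cap T|$, and write $e_g$ for $e_{\{g\}}$. Thus $2e_x+e_y$ values $x$ at $2$, $y$ at $1$, and all other goods at $0$.

A \emph{mechanism} $\calM$ deterministically maps each profile $(v_1,\dots,v_n)$ to an \emph{allocation}, that is, a partition $(A_1,\dots,A_n)$ of $G$. We write $\calM_i$ for the bundle $A_i$ and call $v_i(A_i)$ the \emph{utility} of agent $i$ at that profile.

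\begin{definition}[$\beta$-EF1]
For $\beta\in(0,1]$, a mechanism is \emph{$\beta$-EF1} if, at every profile and for all $i,j$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge\beta\, v_i(A_j\setminus\{g\})$. EF1 means $1$-EF1.
\end{definition}

\begin{definition}[Incentive Ratio]
The \emph{incentive ratio} of $\calM$ is the least $\alpha\ge1$ such that
\[
v_i(\calM_i(v_i',v_{-i}))\le\alpha\, v_i(\calM_i(v_i,v_{-i}))
\]
for all $n$ and $m$, all profiles, all agents $i$, and all reports $v_i'$. It is infinite if no such $\alpha$ exists. A mechanism with ratio $1$ is \emph{truthful}.
\end{definition}

\section{Additive Valuations}

This section proves the main theorem of \cite{TY23}.

\begin{theorem}\label{thm:add}
Let $\epsilon>0$, possibly depending on $n$ and $m$. No $(\frac12+\epsilon)$-EF1 mechanism for additive valuations has an incentive ratio below $1.5$.
\end{theorem}

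\begin{proof}
Suppose that such a mechanism has ratio $\alpha<1.5$, and take two agents and seven goods. Since $t+1>\alpha t$ for $t\in\{0,1,2\}$,
\begin{equation}\label{T}
\text{an agent with integer values and utility at most $2$ cannot gain by lying.}\tag{$*$}
\end{equation}

Say that an agent \emph{owns} a good $g$ if he receives it at $(e_g,e_g)$. By \eqref{T}, the other agent cannot take $g$ by changing his report, so the owner can always secure $g$ by reporting $e_g$. By \eqref{T} again, the owner also receives $g$ whenever he reports $2e_g+e_h$, since without $g$ his utility would be at most $1$.

One of the agents, say agent $1$, owns a set $S$ of four goods. We show that he receives two goods of $S$ at each of the following profiles. In Steps 2--5, the alternative contradicts \eqref{T}.

\begin{enumerate}
\item At $(e_S,\,e_S)$, he receives two goods $a,b\in S$. Otherwise his utility is at most $1$, while he values the other bundle at $2$ or more after any one removal, violating $(\frac12+\epsilon)$-EF1.

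\item At $(2e_a+e_b,\,e_S)$, he receives $a$ and $b$. Otherwise he would gain by reporting $e_S$. Hence agent $2$ has utility at most $2$ here.

\item At $(2e_a+e_b,\,e_a)$, he receives $a$, which he owns, and some other good $c\in S$. Otherwise agent $2$ receives three goods of $S$, so agent $2$ would gain in Step 2 by reporting $e_a$.

\item At $(2e_c+e_a,\,e_a)$, he receives $c$ and $a$. Otherwise he would gain by reporting $2e_a+e_b$. Hence agent $2$ has utility $0$ here.

\item At $(2e_c+e_a,\,e_a+e_c)$, he receives $c$, which he owns, and also $a$. Otherwise agent $2$ would gain in Step 4 by reporting $e_a+e_c$.
\end{enumerate}

At the last profile, agent $2$ has utility $0$, yet he values the bundle of agent $1$ at $1$ or more after any one removal. This violates $(\frac12+\epsilon)$-EF1.
\end{proof}

Zero values are only a convenience. If a small $\eta>0$ is added to the value of every good in every valuation above, the proof is unchanged provided that $3/(2+7\eta)>\alpha$ and $7\eta<\min\{2\epsilon,\frac12\}$.

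\section{Cancelable Valuations}

We next recover \cite[Theorem~4.1]{TY23}. As there, we exponentiate additive valuations. Since our values are integers, one fixed base suffices.

\begin{theorem}\label{thm:can}
Let $\epsilon>0$, possibly depending on $n$ and $m$. No $\epsilon$-EF1 mechanism for cancelable valuations has a finite incentive ratio.
\end{theorem}

\begin{proof}
Suppose that $\calM$ is $\epsilon$-EF1 with finite ratio $\alpha$. Take two agents and seven goods, and fix $K>\max\{\alpha,1/\epsilon\}$. For an additive valuation $w$ with integer values, set $\hat w(\emptyset)=0$ and $\hat w(T)=K^{w(T)}$ for $T\neq\emptyset$. Then
\[
w(T)>w(T')\quad\Longrightarrow\quad \hat w(T)>0\ \text{ and }\ \hat w(T)\ge K\,\hat w(T').
\]
The valuation $\hat w$ is monotone. It is also cancelable, since $\hat w(T\cup\{g\})>\hat w(T'\cup\{g\})$ with $g\notin T\cup T'$ gives $w(T)>w(T')$.

Consider the mechanism $(w_1,w_2)\mapsto\calM(\hat w_1,\hat w_2)$ on additive valuations with integer values. By the displayed implication, it is truthful because $K>\alpha$, and it is EF1 because $\epsilon K>1$. The proof of Theorem~\ref{thm:add} uses only such valuations, so it gives a contradiction.
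\end{proof}

\section{Subadditive Cancelable Valuations}

Let $\varphi=(1+\sqrt5)/2$. The case $\beta=\varphi-1$ of the next theorem is \cite[Theorem~5.4]{TY23}. From its proof we borrow the weight $\varphi$ and the idea of giving agent $2$ a valuation that depends only on cardinality.

\begin{theorem}\label{thm:sub}
For every constant $\beta\in(0,1]$, no $\beta$-EF1 mechanism for subadditive cancelable valuations has an incentive ratio below $\varphi$.
\end{theorem}

\begin{proof}
Suppose otherwise. Fix an integer $k>1/\beta$, and take two agents and $2k+3$ goods. An agent with valuation $e_x$ or $\varphi e_x+e_y$ cannot gain by lying, because his possible utilities lie in $\{0,1,\varphi,\varphi^2\}$. As before, it follows that one agent, say agent $1$, owns a set $S$ of $k+2$ goods and receives $x\in S$ whenever he reports $\varphi e_x+e_y$.

Let $f(0)=0$, and choose $1\le f(1)<\dots<f(k+2)\le2$ with $f(k+1)\ge\varphi f(k)$, which is possible as $\varphi<2$. Put $F(T)=f(|T\cap S|)$. This valuation is cancelable because $f$ is strictly increasing. It is subadditive because goods outside $S$ are irrelevant and all its positive values lie in $[1,2]$. Now follow the path
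\[
(e_S,F),\quad(\varphi e_a+e_b,F),\quad(\varphi e_a+e_b,e_a),\quad(\varphi e_c+e_a,e_a),\quad(\varphi e_c+e_a,e_a+e_c).
\]
At the first profile, agent $1$ receives two goods $a,b\in S$, since $\beta k>1$. He receives both at the second, so agent $2$ has utility at most $f(k)$ there. At the third, agent $1$ receives $a$ and some other $c\in S$, as otherwise agent $2$ could raise his utility at the second to $f(k+1)\ge\varphi f(k)$. Steps 4 and 5 apply with $\varphi$ in place of $2$. Thus agent $1$ receives $a$ and $c$ at the last profile, which violates $\beta$-EF1 for agent $2$.
\end{proof}

\section{Discussion and Future Directions}

The best incentive ratio of an EF1 mechanism for additive valuations still lies between $1.5$ and $2$. The proof shows two places where a better lower bound needs a new idea. First, in Step 3 agent $2$ moves from two goods to three, which gains a factor of only $1.5$. Second, a valuation $te_x+e_y$ forces both of our conclusions about agent $1$ only for ratios below $\min\{t,1+1/t\}\le\varphi$. It would also be interesting to know whether more than two agents allow a larger lower bound.

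\appendix
\section{Fewer Goods and Weaker Fairness}\label{app}

With one extra observation, the path also works when agent $1$ owns all but one of the goods in $S$. For $k=2$, this gives Theorem~\ref{thm:add} with five goods.

\begin{theorem}\label{thm:few}
Let $k\ge2$ be an integer and let $\beta>1/k$. For two additive agents and any fixed $m\ge2k+1$, no $\beta$-EF1 mechanism has an incentive ratio below $1+1/k$.
\end{theorem}

\begin{proof}
Suppose otherwise. Then \eqref{T} holds for utilities up to $k\geq 2$, so ownership has the same consequences as before. One agent, say agent $1$, owns $k+1$ goods. Let $S$ consist of these and one further good $d$, and follow the path
\[
(e_S,e_S),\quad(2e_a+e_b,\,e_S),\quad(2e_a+e_b,\,2e_a+e_d),\quad(2e_c+e_a,\,2e_a+e_d),\quad(2e_c+e_a,\,e_a+e_c).
\]
At the first profile, agent $1$ receives two goods $a,b\in S$, since $\beta k>1$. Name them so that $a\neq d$; then he owns $a$. He receives both at the second profile, so agent $2$ has utility at most $k$ there. At the third, agent $1$ receives $a$ and some other $c\in S$, as otherwise agent $2$ could raise his utility at the second to $k+1$.

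Agent $1$ owns $c$. This is clear if $c\ne d$. If $c=d$, then agent $2$ has utility $0$ at the third profile, and he would gain by reporting $e_d$ if he owned $d$.

At the fourth profile, agent $1$ receives $c$ and $a$, since he can obtain both by reporting $2e_a+e_b$. So agent $2$ has utility at most $1$ there. At the fifth, agent $1$ receives $c$, which he owns. He also receives $a$, as otherwise agent $2$ could raise his utility at the fourth to at least $2$. This violates $\beta$-EF1 for agent $2$.
\end{proof}

The bound on $m$ is tight when $\beta\le\frac1{k-1}$, as a picking mechanism in the sense of \cite{ABCM17} shows. Split $2k$ goods into two fixed halves, one for each agent. Each agent takes his favorite good from his own half and leaves the other $k-1$ to his opponent. This is truthful. It is also $\frac1{k-1}$-EF1: once the opponent's pick is removed, the opponent's bundle consists of $k-1$ goods, none of which the agent prefers to his own pick.

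\end{document}
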